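# Ergodicity of an Adam-type diffusion for all parameters, with sharp stationary tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyström proved exponential ergodicity of a degenerate diffusion modelled on Adam when the relaxation rates satisfy $b<4a$ or the learning rate is small. He asked whether instability occurs for the remaining parameters. We show that it does not. Exponential ergodicity holds for all parameters whenever the objective is bounded below, has bounded Hessian, and satisfies $|\nabla f|\to\infty$. We also treat unbounded Hessians under an explicit condition, and we prove that the invariant law is absolutely continuous. For objectives of quadratic growth we determine the order of the stationary tails; for the position it is $\exp(-\Theta(R^3))$. For the same objectives, the bias-corrected process converges in total variation at an exponential rate.

## 1. Introduction

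Let $f\in C^2(\mathbb R^m)$ and $g=\nabla f$. Fix $a,b,\gamma,\sigma>0$ and $\varepsilon\ge0$. We study the process $U_t=(x_t,z_t,y_t)$ introduced in [1]:

$$
\begin{aligned}
dx_i&=-\gamma\,\frac{z_i}{\sqrt{y_i}+\varepsilon}\,dt,\\
dz_i&=a\,(g_i(x)-z_i)\,dt+a\sigma\,dB_i,\\
dy_i&=b\,(g_i(x)^2+\sigma^2-y_i)\,dt,\qquad i=1,\dots,m.
\end{aligned}\tag{1}
$$

The state space is $\mathbb R^{2m}\times[0,\infty)^m$ if $\varepsilon>0$, and $\mathbb R^{2m}\times(0,\infty)^m$ if $\varepsilon=0$. The semigroup is $P_t$. Since $y_i(t)\ge\sigma^2(1-e^{-bt})$, from time $t_*=(\log 2)/b$ onwards every trajectory lies in the forward invariant set

$$S=\mathbb R^{2m}\times[\sigma^2/2,\infty)^m .$$

The *bias-corrected system* is (1) with $a,b$ replaced by $a_t=a/(1-e^{-at})$ and $b_t=b/(1-e^{-bt})$.

We write $\|\mu\|_\Omega=\int\Omega\,d|\mu|$ for the weighted total variation norm and $\mathsf W_2$ for the 2-Wasserstein distance.

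### Previous results

The best result we know for (1) is Nyström's [1, Theorem 1.1]. It assumes that $\varepsilon>0$, that $f$ is smooth with $L_f$-Lipschitz gradient, that $x\cdot g(x)\ge m_0|x|^2-c_0$ with $m_0>0$, and that

$$
b<4a\qquad\text{or}\qquad \gamma L_f\le a(\sigma/\sqrt2+\varepsilon)/4. \tag{2}
$$

It gives a unique invariant law, total variation convergence from every initial law, and exponential convergence in a weighted norm. The weight yields a stationary tail bound $Ce^{-cR}$ for the position. Under the same assumptions the bias-corrected process converges weakly, with no rate [1, Theorem 1.5]. The invariant law is shown to have a density only where $\operatorname{Diag}(g)D^2f$ is invertible. Recurrence outside (2) is posed as an open problem in [1, Section 7.1].

The threshold $4a$ comes from the deterministic energy method of Barakat and Bianchi [2] and Belotto da Silva and Gazeau [3]. For a noiseless mean-field variant with force bounded by $K$, Huffman and Cohen [4] recently extended convergence to equilibria to $b\le4a(1+\varepsilon/K^2)$, and constructed periodic orbits beyond that range. Dereich, Do and Jentzen [5] prove a priori bounds for discrete Adam on strongly convex problems. These works do not give ergodicity of (1).

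### New results

Put $F=1+f-\inf f$. Our general hypothesis is the following.

**(H)** The function $f$ is bounded below, $|g(x)|\to\infty$ as $|x|\to\infty$, and there are $L\ge1$, $\kappa\ge0$ and $\nu\in[0,1)$ with

$$
\|D^2f\|\le L(1+|g|)^\kappa,\qquad F^\nu\le L(1+|g|),\qquad \kappa<\min\Big\{\frac{2a}b,\frac{1+\nu}2\Big\}.
$$

The first inequality is a generalized smoothness condition of the type used in [6]. The second is vacuous for $\nu=0$. **If the Hessian is bounded, we take $\kappa=0$, and (H) places no restriction on $a,b,\gamma,\sigma,\varepsilon$.**

We also use a quadratic growth hypothesis.

**(Q)** The function $f$ is bounded below, $D^2f$ is bounded, and $|g(x)|\ge c|x|-C$ for some $c,C>0$.

The assumptions on $f$ in [1] imply (Q). In turn, (Q) implies (H) with $\kappa=0$ and $\nu=1/2$, for all parameters.

**Theorem A.** *Assume* (H).

1. *System (1) has a unique invariant law $\pi$. It is absolutely continuous and is carried by $\{y_i\ge\sigma^2\text{ for all }i\}$. For every initial law $\mu$, $\|\mu P_t-\pi\|_{TV}\to0$.*

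2. *Let $W\ge F$ be the explicit function (11) below, let $\lambda>0$ be arbitrary, and set $\Omega=\exp(\lambda W^{1-\nu})$. Then $\Omega$ dominates every polynomial on $S$ up to a constant, and $\pi\Omega<\infty$. There are $C,\rho>0$ such that every law $\mu$ on $S$ satisfies*
$$\|\mu P_t-\pi\|_\Omega+\mathsf W_2(\mu P_t,\pi)^2\le Ce^{-\rho t}\mu\Omega,\qquad t\ge0. \tag{3}$$
*For a general initial law, (3) applies to $\mu P_{t_*}$.*

3. *Under* (Q), *for every $\eta>0$ one can arrange that*
$$\log\Omega\le C\lambda\,(1+|x|+|z|^{1/2+\eta}+|y|^{1/4}).$$

Thus the main theorem of [1] holds without condition (2) and without radial dissipativity. Part 3 also lowers the power of $|z|$ in the exponent of the weights of [1] from $1$ to $1/2+\eta$.

As an example, take $f=(1+|x|^2)^{k/2}$, which [1] covers only for $k=2$. Theorem A covers $1<k\le2$ for all parameters. For $k>2$, the choices $\kappa=(k-2)/(k-1)$ and $\nu=(k-1)/k$ cover the range $b(k-2)<2a(k-1)$. In particular, every $k>1$ is covered when $b\le2a$.

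**Theorem B.** *Assume* (Q), *with arbitrary parameters. There are $c,C>0$ such that, for all large $R$,*

$$
e^{-CR^3}\le\pi(|x|>R)\le e^{-cR^3},\qquad e^{-CR^{3/2}}\le\pi(|y|>R)\le e^{-cR^{3/2}}.
$$

*Moreover,*

$$\lim_{R\to\infty}R^{-2}\log\pi(|z|>R)=-\frac1{a\sigma^2}.$$

Without the adaptive denominator the invariant law is a Gibbs measure, whose position tail is of Gaussian order. Adaptivity therefore makes this tail strictly lighter.

**Theorem C.** *Assume* (Q), *with arbitrary parameters. Let $\mu_t$, $t\ge t_1>0$, be the laws of a solution of the bias-corrected system. Then $\|\mu_t-\pi\|_{TV}\to0$. If $\exp(\lambda_0(|x|+|z|+|y|^{1/4}))$ is $\mu_{t_1}$-integrable for some $\lambda_0>0$, then there are $C,\rho>0$ such that*

$$\|\mu_t-\pi\|_{TV}+\mathsf W_2(\mu_t,\pi)^2\le Ce^{-\rho t}\qquad\text{for all large }t.$$

*This applies in particular to the entrance solution of* [1] *with deterministic initial position.*

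As in [1], the results concern the continuous-time model and not the exact Adam recursion. For unbounded Hessians we do not claim that the bound on $\kappa$ is necessary.

### Method

The classical energy $f+\frac{\gamma}{2a}\sum_i z_i^2/(\sqrt{y_i}+\varepsilon)$ produces an exact cancellation, but the resulting dissipation estimate requires $b<4a$. We give up the cancellation and use a kinetic term of size $|z_i|^{1+p}y_i^{-p/2}$. For small $p>0$ this term is dissipated, whatever the ratio $b/a$. It still grows faster than the speed $|\dot x_i|$, so it absorbs the Hessian coupling with no smallness condition on $\gamma$.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line and do not depend on the state.

### The objective

Assume (H). Given $M>0$, choose $R_M$ such that $|g|\ge M$ on $\{|x|\ge R_M\}$. Along the unit-speed curve $\dot x=-g/|g|$, the function $f$ decreases at rate at least $M$ until the curve reaches the ball of radius $R_M$. Hence

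$$F(x)\ge M(|x|-R_M). \tag{4}$$

So $f$ is superlinear. For every $\ell\in\mathbb R^m$ the function $f(x)-\ell\cdot x$ attains its minimum, and therefore $g$ is onto.

By Sard's theorem, $g$ has a regular value whose coordinates are all nonzero. Let $x_*$ be a preimage of it, and put $G(x)=(g_i(x)^2+\sigma^2)_{i\le m}$. Then

$$DG(x_*)=2\operatorname{Diag}(g(x_*))D^2f(x_*)\quad\text{is invertible}. \tag{5}$$

Under (Q), the bounded Hessian gives $|g|^2\le C(f-\inf f)$ and $F\le C(1+|x|^2)$. Consequently

$$F\asymp1+|x|^2\asymp1+|g|^2. \tag{6}$$

### The solution map

This paragraph uses only $f\in C^2$. For $s\in(0,\infty]$ consider the system with coefficients $a_{s+t},b_{s+t}$, where $s=\infty$ means (1). Replace $B$ by a continuous path $w$ with $w(0)=0$, and define

$$n^s_t=\sigma\int_0^ta_{s+r}\,dw(r)$$

by integration by parts. Then $(x,z-n^s,y)$ solves an ordinary differential equation whose vector field is $C^1$ in the state when all $y_i>0$. Solutions satisfy

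$$y_i(t)\ge\min\{y_i(0),\sigma^2\},\qquad y_i(t)\ge\sigma^2(1-e^{-bt}).$$

If $\varepsilon>0$ and $y_i(0)=0$, replace $y_i$ in the denominator by $\max\{y_i,\sigma^2(1-e^{-bt})\}$. This changes no solution, and the local Lipschitz constant becomes $O(1+t^{-1/2})$, which is integrable (compare [1, Section 3]). So there is always a unique local solution.

On a bounded time interval, variation of constants gives

$$|z_i(t)|\le C_{u,w}\Big(1+\int_0^t|g_i(x_r)|\,dr\Big),\qquad\int_0^tg_i(x_r)^2\,dr\le Cy_i(t),$$

where $u$ is the initial state. By Cauchy–Schwarz, $|z_i|\le C_{u,w}(1+\sqrt{y_i})$. Thus $\dot x$ is bounded and the solution is global.

Denote the solution by $\Phi^s_t(u,w)$, and the law of $\Phi^s_t(u,B)$ by $P^s_t(u,\cdot)$. Thus $P_t^\infty=P_t$. On $\{y_i>0\text{ for all }i\}$, standard ODE theory gives two facts.

* The map $\Phi_t^s(u,w)$ and its derivative in $(u,w)$ are jointly continuous in $(s,u,w)$, including at $s=\infty$. Paths carry the uniform norm.
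* The map $\Phi^s_t(\cdot,w)$ is a diffeomorphism onto its image. By Liouville's formula its Jacobian is the constant
$$J^s_t=\exp\Big(-m\int_0^t(a_{s+r}+b_{s+r})\,dr\Big)\le J^\infty_t .$$

### Notation

All generator computations take place on $S$. Write $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ and

$$
r_i=\sqrt{y_i},\quad d_i=r_i+\varepsilon,\quad \tau_i=\frac{\sqrt{G_i}}{r_i},\quad Y=\sum_iy_i,\quad \zeta=z-g,\quad v_i=-\frac{\gamma z_i}{d_i}.
$$

On $S$ we have $r_i\ge\sigma/\sqrt2$ and $r_i\le d_i\le Cr_i$. The generator is

$$
\mathcal L=v\cdot\nabla_x-a\zeta\cdot\nabla_z+b\sum_i y_i(\tau_i^2-1)\partial_{y_i}+\tfrac12a^2\sigma^2\Delta_z .
$$

With $\Gamma(\phi)=a^2\sigma^2|\nabla_z\phi|^2$, the chain rule reads

$$\mathcal L\psi(\phi)=\psi'(\phi)\mathcal L\phi+\tfrac12\psi''(\phi)\Gamma(\phi).$$

Since $x$ and $y$ have finite variation, Itô's formula requires only one continuous derivative in these variables.

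A *Lyapunov weight* is a function $\Omega\ge1$ on $S$, with this regularity and with compact sublevel sets, such that $\mathcal L\Omega\le-c\Omega$ outside a compact set. For such a weight, localization and Fatou's lemma give $P_t\Omega\le e^{-ct}\Omega+C_0$ for a constant $C_0$.

## 3. The drift inequality

**Lemma 1.** *Let $q\ge1$, $0<p<2aq/b$ and $k_i=\langle z_i\rangle^qr_i^{-p}$. Then*

$$\mathcal Lk_i\le-c(1+\tau_i^2)k_i+C\sqrt{G_i}\;r_i^{q-1-p}.$$

*Proof.* Drop the index $i$. We have

$$
\mathcal Lr^{-p}=\frac{pb}2(1-\tau^2)r^{-p},\qquad
\frac{z(g-z)}{\langle z\rangle^2}=-1+\frac{1+zg}{\langle z\rangle^2},\qquad
|\partial_z^2\langle z\rangle^q|\le C\langle z\rangle^{q-2}.
$$

Since $\sqrt G\ge\max\{|g|,\sigma\}$, these give

$$
\mathcal Lk\le-\Big(qa-\frac{pb}2\Big)k-\frac{pb}2\tau^2k+C_1\frac{\sqrt G}{\langle z\rangle}\,k .
$$

Put $2c=\min\{qa-pb/2,\ pb/2\}>0$. If $\langle z\rangle\ge(C_1/c)\,r$, the last term is at most $c\tau k\le c(1+\tau^2)k$. Otherwise it equals $C_1\sqrt G\,\langle z\rangle^{q-1}r^{-p}\le C\sqrt G\,r^{q-1-p}$. ∎

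The next proposition uses no confinement assumption on $f$. We will later apply it to $-f$ as well.

**Proposition 2.** *Suppose that $\|D^2f\|\le L(1+|g|)^\kappa$ and $0\le\kappa<\beta<\min\{1,2a/b\}$. Set*

$$
q=\frac1{1-\beta},\qquad p=q-1=\beta q,\qquad K=\sum_i\langle z_i\rangle^qr_i^{-p},\qquad N=(Y+|g|^2)^{1/2}.
$$

*There are $\delta,A>0$ such that $H=\delta(K+N)+A\langle\zeta\rangle$ satisfies*

$$\mathcal L(f+H)\le C-cH,\qquad\Gamma(f+H)\le CH^{2\beta}. \tag{7}$$

*The same $H$ satisfies (7), with uniform constants, for all rates in a neighbourhood of $(a,b)$.*

*Proof.* Put $h=\|D^2f\|\,|v|$ and $K'=\sum_i\tau_i^2k_i$.

*Step 1: the auxiliary terms.* Lemma 1 applies because $\beta<2a/b$. It gives

$$\mathcal LK\le-c(K+K')+C(1+|g|).$$

Using $|g|^2-Y=2|g|^2-N^2$, we also have

$$
\mathcal LN=\frac{b(|g|^2+m\sigma^2-Y)+2g\cdot D^2f\,v}{2N}\le-\frac b2N+b\frac{|g|^2}N+C+h .
$$

Since $C|g|\le\frac b4N+\frac{C^2}b\frac{|g|^2}N$, adding the two bounds yields

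$$
\mathcal L(K+N)\le-c_1(K+K'+N)+C_1\frac{|g|^2}N+C+h. \tag{8}
$$

The tracking error, which is also used in [1], satisfies $d\zeta=(-a\zeta-D^2f\,v)\,dt+a\sigma\,dB$. Hence

$$\mathcal L\langle\zeta\rangle\le-a\langle\zeta\rangle+C+h. \tag{9}$$

*Step 2: the objective.* Choose $c_2\in(0,1]$ such that $2c_2d_i\le N$ on $S$ for all $i$. We claim that, for every $M\ge1$,

$$
-\frac{g_iz_i}{d_i}\le-c_2\frac{g_i^2}N+5M|\zeta_i|+\frac{\tau_i^2k_i}M .
$$

If $|\zeta_i|\le|g_i|/2$, then $g_iz_i\ge g_i^2/2$ and the claim follows.

Otherwise $|g_i|\le2|\zeta_i|$ and $|z_i|\le3|\zeta_i|$. In particular $c_2g_i^2/N\le|g_i|\le2|\zeta_i|$. It remains to bound $|g_iz_i|/r_i$, for which there are three cases.

* If $\tau_i\le M$, it is at most $M|z_i|\le3M|\zeta_i|$.
* If $|z_i|\le r_i$, it is at most $|g_i|\le2|\zeta_i|$.
* If $\tau_i>M$ and $|z_i|>r_i$, then $k_i=\langle z_i\rangle(\langle z_i\rangle/r_i)^p\ge|z_i|$. So it is at most $\tau_ik_i\le\tau_i^2k_i/M$.

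This proves the claim. Summing over $i$ gives

$$
\mathcal Lf\le-\gamma c_2\frac{|g|^2}N+5\gamma M\sqrt m\,\langle\zeta\rangle+\frac\gamma MK'. \tag{10}
$$

*Step 3: the constants.* Choose, in this order,

$$\delta=\frac{\gamma c_2}{C_1},\qquad M=\max\Big\{1,\frac\gamma{\delta c_1}\Big\},\qquad A=\frac{10\gamma M\sqrt m}a .$$

Then (8), (9) and (10) give

$$\mathcal L(f+H)\le C-cH+(\delta+A)h .$$

*Step 4: the Hessian term.* We have $(\langle z_i\rangle/r_i)^q=k_i/r_i\le CH$, so $|v|\le CH^{1-\beta}$. Also $1+|g|\le CH$. Therefore

$$h\le CH^{1-(\beta-\kappa)}.$$

The exponent is less than $1$, so $h$ is absorbed however large its coefficient is. This proves the first bound in (7).

The second bound follows from $|\nabla_z\langle\zeta\rangle|\le1$, $H\ge A$, and

$$|\partial_{z_i}k_i|\le q(\langle z_i\rangle/r_i)^{\beta q}\le CH^\beta.$$

Finally, (8) holds with uniform constants for rates near $(a,b)$, and (10) does not involve the rates. The choice of $A$ leaves a factor $2$ to spare in (9). This proves the last assertion. ∎

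Now assume (H). Fix $\beta$ with $\kappa<\beta<\min\{2a/b,(1+\nu)/2\}$ and define

$$
W=F+H=F+\delta\sum_i\frac{\langle z_i\rangle^{1+p}}{y_i^{p/2}}+\delta\sqrt{Y+|g|^2}+A\langle z-g\rangle. \tag{11}
$$

**Corollary 3.** *For every $\lambda>0$, the function $\Omega=\exp(\lambda W^{1-\nu})$ is a Lyapunov weight, uniformly for rates in a neighbourhood of $(a,b)$ that does not depend on $\lambda$. It dominates every polynomial up to a constant.*

*Proof.* We have $|g|+|z|+|y|^{1/2}\le CH$. Since $|g|\to\infty$, the sublevel sets of $H$ are compact. Together with (4), the same bound gives $|u|\le CW^2$, and hence the polynomial domination.

Hypothesis (H) gives $W^\nu\le CH$, and clearly $H\le W$. By (7) and the concavity of $t\mapsto t^{1-\nu}$,

$$
\frac{\mathcal L\Omega}\Omega\le\lambda(1-\nu)W^{-\nu}\Big[\mathcal LW+\frac\lambda2W^{-\nu}\Gamma(W)\Big]
\le\lambda(1-\nu)W^{-\nu}\big[C-cH+C\lambda H^{2\beta-\nu}\big].
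$$

Since $2\beta-\nu<1$, the last bracket is at most $-cH/2$ outside a compact set. The bound $W^{-\nu}H\ge c$ finishes the proof. ∎

## 4. Minorization

We need a minorization that allows non-Lipschitz gradients and is uniform for large $s$. The steering path and the Gaussian decomposition below follow [1, Section 6]. Linearizing at a controlled equilibrium shortens the argument. Assume (H) throughout this section.

**Lemma 4.** *Let $\bar x\in\mathbb R^m$, let $O$ be an open neighbourhood of $(\bar x,0,G(\bar x))$, and let $\mathcal K\subset S$ be compact. For every sufficiently large $T$ there is $s_0<\infty$ such that*

$$\inf\{P^s_T(u,O):u\in\mathcal K,\ s\in[s_0,\infty]\}>0.$$

*Proof.* Take $u=(x_0,z_0,y_0)\in\mathcal K$. On $[0,1]$ let $x(t)$ be the cubic polynomial with

$$x(0)=x_0,\qquad\dot x(0)=v(u),\qquad x(1)=\bar x,\qquad\dot x(1)=0,$$

and put $x(t)=\bar x$ for $t\ge1$. Solve the $y$-equation of (1) along this path, and set $z_i=-d_i\dot x_i/\gamma$. The integrated $z$-equation then defines a continuous driving path $w$.

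For $T\ge1$ we obtain $\Phi^\infty_T(u,w)=(\bar x,0,y(T))$, with $|y(T)-G(\bar x)|\le C_{\mathcal K}e^{-bT}$. For large $T$ this point lies in $O$, for every $u\in\mathcal K$.

By continuity of $\Phi$ and the full support of Wiener measure, $P_T^s(u',O)$ is bounded below by a positive constant for $(s,u')$ near $(\infty,u)$. A finite cover of $\mathcal K$ completes the proof. ∎

**Proposition 5.** *There is a ball $V\subset S$ with the following property. For every compact $\mathcal K\subset S$ and every sufficiently large $T$, there are $\alpha>0$ and $s_0<\infty$ such that*

$$P_T^s(u,\cdot)\ge\alpha\operatorname{Leb}(\cdot\cap V)\qquad(u\in\mathcal K,\ s\in[s_0,\infty]).$$

*Proof.* The path $w_*(t)=-t\,g(x_*)/\sigma$ keeps the state $u_*=(x_*,0,G(x_*))$ fixed. The linearization of (1) there, in the direction of a smooth path $\omega$, has constant coefficients:

$$
\hat x'=-\gamma\operatorname{Diag}(d_i^{-1})\hat z,\qquad
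\hat z'=a(D^2f(x_*)\hat x-\hat z)+a\sigma\omega',\qquad
\hat y'=b(DG(x_*)\hat x-\hat y).
$$

The control spans the $z$-directions. One application of the system matrix adds the $x$-directions, and by (5) a second adds the $y$-directions. Kalman's rank condition therefore shows that $D_w\Phi_1^\infty(u_*,w_*)$ is onto.

Choose smooth paths $\omega_1,\dots,\omega_{3m}$, orthonormal in the Cameron–Martin space, on whose span this derivative is bijective. Decompose each path as

$$w=\tilde w+\sum_j\xi_j\omega_j,\qquad\xi_j=\int_0^1\omega_j'\cdot dw.$$

This decomposition is continuous in $w$, by integration by parts. For $w=B$, the vector $\xi$ is standard Gaussian and independent of $\tilde B$. Let $(\xi_*,\tilde w_*)$ correspond to $w_*$. By the full support of Wiener measure, $\tilde B$ lies in any given neighbourhood of $\tilde w_*$ with positive probability.

Apply the inverse function theorem with parameters to the map

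$$\xi\longmapsto\Phi_1^s\Big(u,\tilde w+\sum_j\xi_j\omega_j\Big).$$

It gives balls $I\ni\xi_*$ and $V\ni u_*$, with $V\subset S$, such that the following holds for all $(s,u,\tilde w)$ near $(\infty,u_*,\tilde w_*)$. The map is a diffeomorphism on $I$, its Jacobian is uniformly bounded, and its image contains $V$.

The Gaussian density is bounded below on $I$. Conditioning on $\tilde B$ and changing variables gives $P_1^s(u,\cdot)\ge c\operatorname{Leb}(\cdot\cap V)$ for all large $s\le\infty$ and all $u$ in a neighbourhood $O$ of $u_*$. Combine this with Lemma 4 at time $T-1$. ∎

## 5. Proof of Theorem A

We use Harris' theorem in the following form.

**Theorem** (Hairer and Mattingly [7, Theorems 1.2, 1.3 and 3.2]). *Let $P$ be a Markov kernel with $P\Omega\le\frac12\Omega+C_0$. Suppose that $P(u,\cdot)\ge\alpha\mathfrak m$ for all $u\in\{\Omega\le5C_0\}$, where $\mathfrak m$ is a probability measure and $\alpha\in(0,1)$. Then there are $\theta_0>0$ and $\bar\alpha<1$, depending only on $C_0$ and $\alpha$, such that*

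$$\|(\mu-\mu')P\|_{1+\theta_0\Omega}\le\bar\alpha\,\|\mu-\mu'\|_{1+\theta_0\Omega}$$

*for all probability measures $\mu,\mu'$. Moreover, $P$ has a unique invariant law, and that law integrates $\Omega$.*

Let $\Omega$ be any Lyapunov weight, for instance that of Corollary 3. By Proposition 5, the theorem applies to $P_T$ on $S$ for large $T$. Let $\pi$ be the invariant law of $P_T$. Each $\pi P_t$ is also $P_T$-invariant, so $\pi P_t=\pi$.

The norms $\|\cdot\|_{1+\theta_0\Omega}$ and $\|\cdot\|_\Omega$ are equivalent. Each $P_t$ increases the latter by at most a factor $1+C_0$. Iterating the contraction therefore gives

$$\pi\Omega<\infty,\qquad\|\mu P_t-\pi\|_\Omega\le Ce^{-\rho t}\mu\Omega. \tag{12}$$

For an arbitrary initial law $\mu$, the law $\mu P_{t_*}$ is carried by $S$. Applying (12) to Dirac masses and using dominated convergence gives $\|\mu P_t-\pi\|_{TV}\to0$. In particular, $\pi$ is the only invariant law on the whole state space, and it does not depend on the weight. The bound $y_i(t)\ge\sigma^2(1-e^{-bt})$ gives the support statement.

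Next we prove absolute continuity. By Proposition 5 and invariance, the absolutely continuous part $\pi_{ac}$ of $\pi$ is nonzero. The maps $\Phi^\infty_t(\cdot,w)$ are diffeomorphisms onto their images, so $\pi_{ac}P_t$ is absolutely continuous. It is dominated by $\pi P_t=\pi$, and hence by $\pi_{ac}$. The two measures have the same mass, so $\pi_{ac}P_t=\pi_{ac}$. Uniqueness gives $\pi=\pi_{ac}$. This proves part 1.

Coupling the common part of two laws identically gives

$$\mathsf W_2(\mu,\mu')^2\le2\int|u|^2\,d|\mu-\mu'|. \tag{13}$$

Together with (12) and Corollary 3, this proves part 2.

Under (Q), take $\nu=1/2$. By (6), $W\le C(1+|x|^2+|z|^q+|y|^{1/2})$. Since $q=1/(1-\beta)\to1$ as $\beta\to0$, part 3 follows. ∎

## 6. Proof of Theorem B

Assume (Q). We use (6) throughout and write $\tau=(\tau_i)_{i\le m}$.

### Upper bound for the position

We construct a Lyapunov weight whose logarithm is comparable to $1+|x|^3+|z|^2+|y|$. It has three ingredients.

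*The tracking error.* Apply Lemma 1 with $q=2$ and $0<p<\min\{1,4a/b\}$. The function $K_2=\sum_i\langle z_i\rangle^2r_i^{-p}$ satisfies

$$\mathcal LK_2\le-cK_2+C(F+Y)^{1-p/2},\qquad|v|^2+\Gamma(K_2)\le CK_2.$$

Since the Hessian is bounded, $\mathcal L|\zeta|^2\le-a|\zeta|^2+C|v|^2+C$. So for large $A_1$, the function $\mathcal E=|\zeta|^2+A_1K_2$ satisfies

$$\mathcal L\mathcal E\le-c\mathcal E+C(F+Y)^{1-p/2},\qquad\Gamma(\mathcal E)\le C\mathcal E. \tag{14}$$

*A logarithmic correction.* Let

$$\Theta=Y+\sum_iF\log(1+F/y_i).$$

The derivative of the $i$-th summand with respect to $F$ lies between $0$ and $C\sqrt F$, and $|\mathcal LF|\le\gamma|\tau||z|$. The motion of $y_i$ contributes

$$-b\frac{F^2}{F+y_i}(\tau_i^2-1)\le-bF\tau_i^2+bG_i+bF$$

to the drift of that summand, because $F-y_i\le F^2/(F+y_i)\le F$. We also have $\mathcal LY\le CF-bY$ and

$$C\sqrt F\,|\tau||z|\le\tfrac b2F|\tau|^2+C'(F+|\zeta|^2).$$

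Together these give

$$\mathcal L\Theta\le-\tfrac b2F|\tau|^2-bY+C_1(F+|\zeta|^2). \tag{15}$$

*The main term.* Write $z=g+\zeta$, and use $d_i\le C\sqrt Y$ and $|g|^2\ge cF-C$. This gives

$$\mathcal LF^{3/2}\le-c_1F^{3/2}Y^{-1/2}+C\sqrt F+C\sqrt F\,|\tau||\zeta|. \tag{16}$$

For small $\delta_1>0$ we have

$$c_1F^{3/2}Y^{-1/2}+\tfrac12\delta_1bY\ge2\delta_1C_1F.$$

Indeed, the second term suffices when $Y\ge4C_1F/b$. Otherwise the first term is at least $c_1(b/(4C_1))^{1/2}F$.

Bound the last term of (16) by $\frac12\delta_1bF|\tau|^2+C|\zeta|^2$ and add $\delta_1$ times (15). The result is

$$\mathcal L(F^{3/2}+\delta_1\Theta)\le C-c(F+Y)+C|\zeta|^2.$$

By (14), for large $A_2$ the function $\Psi=F^{3/2}+\delta_1\Theta+A_2\mathcal E$ satisfies

$$\mathcal L\Psi\le C-c(F+Y+\mathcal E),\qquad\Gamma(\Psi)=A_2^2\,\Gamma(\mathcal E)\le C\mathcal E.$$

Since $\mathcal Le^{\lambda\Psi}=\lambda\big(\mathcal L\Psi+\frac\lambda2\Gamma(\Psi)\big)e^{\lambda\Psi}$, the function $e^{\lambda\Psi}$ is a Lyapunov weight for small $\lambda>0$. By (12),

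$$\int e^{c|x|^3}\,d\pi<\infty, \tag{17}$$

which gives the upper bound for $x$.

### The trackers

Take a stationary solution indexed by $t\in\mathbb R$. Variation of constants gives

$$
Y_0=b\int_{-\infty}^0e^{bt}\big(|g(x_t)|^2+m\sigma^2\big)\,dt,\qquad z_0=\bar g+\Xi,\qquad\bar g=a\int_{-\infty}^0e^{at}g(x_t)\,dt,
$$

where $\Xi$ is a centred Gaussian vector with covariance $\frac12a\sigma^2I_m$.

By Jensen's inequality and (17), both $\exp(cY_0^{3/2})$ and $\exp(c|\bar g|^3)$ are integrable for small $c$. The first fact gives the upper bound for $y$. The second gives, for each $\eta\in(0,1)$,

$$
\mathbb P(|\Xi|>(1+\eta)R)-Ce^{-c\eta^3R^3}\le\pi(|z|>R)\le\mathbb P(|\Xi|>(1-\eta)R)+Ce^{-c\eta^3R^3}.
$$

Take logarithms, divide by $R^2$, and let first $R\to\infty$ and then $\eta\to0$. This proves the limit for $z$.

### Lower bounds

Replacing $f$ by $-f$ in (1) changes only the drift of $z$, which is the variable that carries the noise. We show that the modified process climbs at linear speed, and then estimate the cost of the change of drift. Tildes refer to the system for $-f$.

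*Step 1: linear ascent.* Apply Proposition 2 to $-f$ with $\kappa=0$ and $\beta\le1/2$, obtaining a function $\tilde H$. Then $Z=F-\tilde H$ satisfies

$$\tilde{\mathcal L}Z\ge c\tilde H-C,\qquad\Gamma(Z)\le C\tilde H.$$

On $\{Z>0\}$ put $X=\sqrt Z$. Then $\tilde H\ge c\sqrt F\ge cX$. For a sufficiently large constant $\ell$, on $\{X\ge\ell\}$ we have

$$
e^X\tilde{\mathcal L}e^{-X}\le-\frac{c\tilde H-C}{2X}+\frac{C\tilde H}{X^2}\le-c_3<0.
$$

At the point $(\bar x,0,G(\bar x))$ we have $\tilde H\le C(1+|\bar x|)$, while $F$ grows quadratically. So for large $|\bar x|$ this point has a bounded open neighbourhood $O\subset S$ on which $X>\ell+2$. Fix such an $O$. Lemma 4 and invariance give $\pi(O)>0$.

Let $u\in O$. Under $\tilde{\mathbb P}_u$, the process $\exp(c_3t-X_t)$, stopped when $X$ reaches $\ell$, is a positive supermartingale. Its initial value is less than $e^{-\ell-2}$. By the maximal inequality, it stays below $e^{-\ell}$ forever with probability at least $1-e^{-2}$. On that event it is never stopped, and $X_t\ge c_3t$ for all $t$.

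Let $T_R$ be the first time at which $|x|=2R$. Since $X\le C(1+|x|)$, on the above event we have $T_R\le T:=C_2R$ for all large $R$.

The driving Brownian motion has supremum at most $R$ on $[0,T]$ with probability tending to $1$. When this happens, variation of constants gives $|z_t|\le C_3R$ for $t\le T_R\wedge T$. Therefore the event

$$\mathcal A=\Big\{T_R\le T,\ \sup_{t\le T_R}|z_t|\le C_3R\Big\}$$

satisfies $\tilde{\mathbb P}_u(\mathcal A)\ge1/2$ for all $u\in O$ and all large $R$.

*Step 2: change of measure.* The event $\mathcal A$ is determined by the path up to time $T_R\wedge T$. By Girsanov's theorem, on the corresponding $\sigma$-field $\tilde{\mathbb P}_u$ has a density $D$ with respect to $\mathbb P_u$. It is the stochastic exponential of $-\frac2\sigma\int g(x_t)\cdot dB_t$, evaluated at $T_R\wedge T$.

The integrand is bounded by $CR$ up to that time, so $\mathbb E_uD^2\le e^{CR^2T}\le e^{C'R^3}$. By Cauchy–Schwarz,

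$$\mathbb P_u(\mathcal A)\ge\tfrac14e^{-C'R^3}\qquad(u\in O).$$

*Step 3: occupation time.* On $\mathcal A$ we have $|\dot x|\le CR$ up to time $T_R$. Hence there is $c_4>0$, independent of $R$, such that $T_R\ge2c_4$ and $|x_t|>R$ on $[T_R-2c_4,T_R]$. On this interval $|g|^2\ge cR^2$. The $y$-equation then gives $|y_t|>c_5R^2$ on $[T_R-c_4,T_R]$.

Computing the expected occupation time of the stationary process on $[0,T]$, we get

$$T\,\pi\big(|x|>R,\ |y|>c_5R^2\big)\ge c_4\,\mathbb P_\pi(\mathcal A)\ge\tfrac14c_4\,\pi(O)\,e^{-C'R^3}.$$

This proves both lower bounds. ∎

## 7. Proof of Theorem C

The autonomous and bias-corrected systems have different noise intensities, so their path laws are mutually singular. We compare their random flows instead. Take $W=F+H$ with $\nu=1/2$ and $\beta<1/2$, so that

$$\sqrt W\le C(1+|x|+|z|+|y|^{1/4}).$$

We first assume the moment condition on $\mu_{t_1}$.

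*Step 1: uniform moments and loss of memory.* Choose $s_1\ge t_1+t_*$ so large that Corollary 3 applies to the rates $(a_t,b_t)$ for all $t\ge s_1$.

On $[t_1,s_1]$ we have $|\dot x|\le C(t-t_1)^{-1/2}|z|$, and $g$ has linear growth. Gronwall's inequality and the $y$-equation give

$$
\sqrt{W(U_{s_1})}\le C\Big(1+|x_{t_1}|+|z_{t_1}|+|y_{t_1}|^{1/4}+\sup_{t_1\le t\le s_1}|B_t-B_{t_1}|\Big).
$$

Thus $\Omega=\exp(\lambda\sqrt W)$ is $\mu_{s_1}$-integrable for small $\lambda$. Corollary 3 then gives $\sup_{s\ge s_1}\mu_s\Omega<\infty$.

By Corollary 3 and Proposition 5, there is a fixed $T_0$ such that the kernels $P^s_{T_0}$ satisfy the hypotheses of Harris' theorem, with the same constants, for all large $s$. They therefore contract a common norm. Composing them gives, for large $s$ and all $T\ge0$,

$$\|(\mu-\mu')P^s_T\|_{TV}\le Ce^{-\rho T}(\mu\Omega+\mu'\Omega). \tag{18}$$

*Step 2: comparison from a smooth initial law.* Fix a $C^1$ probability density $\chi$ with compact support in $\{y_i>\sigma^2\text{ for all }i\}$. We claim that there is $\vartheta\in(0,1]$ such that, for large $s$ and $T=\vartheta s$,

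$$\|\chi P^s_T-\chi P_T\|_{TV}\le Ce^{-cs}. \tag{19}$$

Let $u$ have law $\chi$, let $U_t=\Phi_t^\infty(u,B)$, and put $\Lambda=\int_0^TH(U_t)\,dt$. Since $2\beta<1$, (7) gives $\mathcal LW+\frac12\Gamma(W)\le C-cH$. Hence

$$\exp\Big(W(U_t)+c\int_0^tH(U_r)\,dr-Ct\Big)$$

is a supermartingale, and $\mathbb Ee^{c\Lambda}\le Ce^{CT}$.

Along $U$ we have $y_i\ge\sigma^2$. So the ball of radius $\min\{1,\sigma^2/2\}$ about $U_t$ lies in $S$. For $s\ge1$, the drift of the bias-corrected system has Lipschitz constant at most

$$C(1+|z_t|+|g(x_t)|)\le C_1H(U_t)$$

on this ball. Set $\theta=\min\{a,b\}$ and

$$\mathcal G=\Big\{\Lambda\le\frac{\theta s}{4C_1},\ \ \sup_{t\le T}|B_t|\le s\Big\}.$$

If $\vartheta$ is small enough, Markov's inequality and the Gaussian tail of the Brownian supremum give $\mathbb P(\mathcal G^c)\le Ce^{-cs}$.

On $\mathcal G$ we have $\int_0^T|z_t|\,dt\le Cs$. Consequently $|x_t|\le Cs$ and $|y_t|\le Cs^2$ on $[0,T]$. Moreover,

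$$|a_{s+t}-a|+|\partial_ta_{s+t}|+|b_{s+t}-b|\le Ce^{-\theta(s+t)}.$$

So on $\mathcal G$ the difference of the two drifts, integrated along $U$, is at most $Cs^3e^{-\theta s}$. The difference of the noise terms satisfies $\sup_{t\le T}|n^s_t-n_t^\infty|\le Cse^{-\theta s}$.

Now solve the bias-corrected equation backwards from the terminal value $U_T$, pathwise and with the same path $B$. As long as this solution stays in the balls above, Gronwall's inequality bounds its distance from $U$ by

$$Cs^3e^{-\theta s+C_1\Lambda}\le e^{-\theta s/2}$$

for large $s$. Hence it never leaves those balls, and it exists on all of $[0,T]$. On $\mathcal G$ we have thus found a state $u'$ with

$$\Phi_T^s(u',B)=\Phi_T^\infty(u,B),\qquad|u'-u|\le e^{-\theta s/2}.$$

For fixed $B$, let $\varrho^s$ and $\varrho^\infty$ be the densities of the images of $\chi$ under the two flows. Since $J_T^s\le J_T^\infty$, on $\mathcal G$ we have

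$$\varrho^\infty(U_T)=\frac{\chi(u)}{J^\infty_T},\qquad\varrho^s(U_T)=\frac{\chi(u')}{J_T^s}\ge\frac{\chi(u')}{J_T^\infty}.$$

Changing variables by $\Phi_T^\infty(\cdot,B)$ gives

$$
\int(\varrho^\infty-\varrho^s)_+\le\int\chi(u)\mathbf 1_{\mathcal G^c}(u,B)\,du+\|\nabla\chi\|_\infty\operatorname{Leb}(\operatorname{supp}\chi)\,e^{-\theta s/2}.
$$

The left side is the total variation distance between the two image laws. Averaging over $B$ proves (19).

*Step 3: conclusion.* Write $t=s+T$ with $T=\vartheta s$. By (18), (19) and Theorem A,

$$
\|\mu_t-\pi\|_{TV}\le\|(\mu_s-\chi)P_T^s\|_{TV}+\|\chi P_T^s-\chi P_T\|_{TV}+\|\chi P_T-\pi\|_{TV}\le Ce^{-ct}.
$$

The fourth moments of $\mu_t$ are bounded for $t\ge s_1$ by Step 1. So (13) and Cauchy–Schwarz give $\mathsf W_2(\mu_t,\pi)^2\le C\|\mu_t-\pi\|_{TV}^{1/2}$, which proves the exponential estimate.

Dirac masses satisfy the moment condition. Dominated convergence therefore gives total variation convergence for an arbitrary $\mu_{t_1}$.

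Finally, consider the entrance solution with deterministic $x_0$. Put $\Xi_t=a\sigma\int_0^te^{-a(t-r)}\,dB_r$. Gronwall's inequality in its defining integral equation [1, Appendix A] gives

$$
|x_1|+|z_1|+|y_1|^{1/2}\le C\Big(1+|x_0|+|\Xi_1|+\int_0^1\frac{|\Xi_t|}{1-e^{-at}}\,dt\Big).
$$

We have $\|\Xi_t\|_{L^k}\le C\sqrt{kt}$ for every $k\ge1$. By Minkowski's inequality, the right side has $L^k$-norm $O(\sqrt k)$, so it has all exponential moments. The moment condition thus holds at $t_1=1$. ∎
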